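\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tsets}{\binom{[n]}{t}}

\begin{document}

\title[Sharp transitivity in wreath products]{Sharp transitivity in wreath products\\ with symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharply $t$-transitive subsets of the symmetric group $S_n$ are rare, and for $t=2$ they are equivalent to finite projective planes. We show that in wreath products they exist for all $t$ and all $n$. More precisely, there is an absolute constant $C$ such that $G\wr S_n$ can be partitioned into sharply $t$-transitive sets whenever $2\le t\le n$ and $|G|\ge 2^{(t\log_2 n)^C}$. For these orders, this settles the existence problem for $t$-designs of every index in the generalised symmetric group and shows that the bounds of Klawuhn and Schmidt for designs and codes are attained. The main tool is a way of reducing the index of a design to one, which combines Reed--Solomon codes with a randomised encoding of branching programs.
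\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set $Y$ of permutations of $[n]=\{1,\dots,n\}$ is \emph{sharply $t$-transitive} if, for any two $t$-tuples of distinct points, exactly one element of $Y$ maps the first to the second. For groups, this is a very restrictive condition, as the following classical result shows (see \cite[Chapter~7]{DixMor}).

\begin{theorem}[Jordan]
A finite sharply $t$-transitive group with $t\ge4$ is one of $S_t$, $S_{t+1}$, $A_{t+2}$, $M_{11}$ and $M_{12}$.
\end{theorem}

Passing from groups to sets has not produced any new parameters. Even for $t=2$, a sharply $t$-transitive subset of $S_n$ exists only if there is a projective plane of order $n$ \cite{Hal}.

Klawuhn and Schmidt \cite{KlaSch} developed the theory of transitive sets in wreath products, extending work of Martin and Sagan \cite{MarSag} on $S_n$. Let $G$ be a group of order $r$. The group $G\wr S_n$ acts on the set $G\times[n]$ of coloured points. A subset $Y$ of $G\wr S_n$ is a \emph{$t$-design of index $\lambda$} if, for any two tuples of the form
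\[
\big((g_1,x_1),\dots,(g_t,x_t)\big)\quad\text{with $x_1,\dots,x_t$ distinct},
\]
exactly $\lambda$ elements of $Y$ map the first to the second. It is \emph{sharply $t$-transitive} if $\lambda=1$. Writing $(n)_t=n(n-1)\cdots(n-t+1)$, we have $|Y|=\lambda r^t(n)_t$.

The number $r^t(n)_t$ is thus a lower bound for the size of a $t$-design. It is also an upper bound for the size of a code of minimum distance $n-t+1$, and the sharply $t$-transitive sets are the cases of equality in both bounds \cite[Section~6]{KlaSch}. In \cite[Section~7]{KlaSch}, designs are built as products of an orthogonal array and a $t$-design in $S_n$. Together with \cite{KLP}, this gives $t$-designs of size at most $(crn)^{ct}$ for an absolute constant $c$. However, such a product can have index one only if $S_n$ itself has a sharply $t$-transitive subset. Our main result is that no such subset is needed.

\begin{theorem}\label{thm:main}
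There is an absolute constant $C$ with the following property. If $2\le t\le n$ and $G$ is a finite group with
\[
|G|\ge 2^{(t\log_2n)^C},
\]
then $G\wr S_n$ has a sharply $t$-transitive subset.
\end{theorem}

There is no arithmetic condition on $n$ or on $|G|$, and $t$ may grow with $n$. For fixed $t$, the threshold is quasi-polynomial in $n$. (The case $t=1$ is trivial, since $G\times C_n$ is a regular subgroup.) We shall deduce that $t$-designs of every index from $1$ to the index of the whole group exist.

\subsection{Reducing the index of a design}

The idea of lowering the index of a design by replacing each point with a vector space is due to Wilson \cite{Wil75}. It was extended to higher strength by Blanchard \cite{Bla}; see also \cite{Moh}. Those constructions use a separate coordinate for each $t$-subset, so the number of colours is exponential in $\binom nt$. For fixed $n$ and $r\to\infty$, our problem is also a hypergraph decomposition problem of the kind treated by Keevash \cite{Kee18}, and we expect that a version of Theorem~\ref{thm:main} without the bound could be obtained by his methods. The threshold for Steiner systems in \cite{Kee24} is exponential in a power of the block size, whose role is played here by $n$.

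We avoid treating the $t$-subsets one at a time. Suppose that the blocks through each $t$-subset can be numbered by a rule that is given by a short formula. We show that the index can then be reduced to one with a number of coordinates that depends only on the length of the formula. For this we use a lemma of Ishai and Kushilevitz \cite{IshKus} from the theory of secure computation. We also show that it is enough to have a rule that leaves a few numbers unused, and we construct such a rule for a family of permutations.

The paper is arranged as follows. Section~\ref{sec:prelim} restates the problem and introduces the numberings, which we call rankings. Section~\ref{sec:reduction} contains the index reduction. In Section~\ref{sec:perms}, we construct rankings of permutations and obtain Theorem~\ref{thm:main} for certain prime power orders. Section~\ref{sec:orders} extends this to all large orders. We draw the consequences for designs and codes in Section~\ref{sec:codes} and close with some open problems.

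\section{Decompositions and rankings}\label{sec:prelim}

In this section, we set up the language that is used in all later constructions. Throughout, we have $2\le t\le n$ and
\[
L=\lceil t\log_2n\rceil,\qquad N=(n)_t.
\]
Thus $2\le t\le L$ and $N\le n^t\le2^L$. A non-negative integer is \emph{moderate} if it is at most $2^{L^{O(1)}}$. The implied constants in the conclusion of a statement depend only on those in its hypotheses. In particular, they never depend on $n$ or $t$.

\subsection{Words and patterns}

Let $\Sigma$ be a finite alphabet. A \emph{word} is a map $w:[n]\to\Sigma$, and a \emph{pattern} is a map $e:X\to\Sigma$ with $X\in\tsets$. We say that $w$ \emph{covers} $e$ if $w|_X=e$. Let $E$ be a set of patterns. An \emph{$E$-word} is a word that covers only patterns in $E$. A \emph{decomposition} of $E$ is a set of $E$-words that covers each pattern in $E$ exactly once. We write $E[r]$ for the set of patterns over $\Sigma\times[r]$ whose first component lies in $E$.

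Let $P$ be the set of injective patterns over the alphabet $[n]$. Since $t\ge2$, the $P$-words are the permutations. We call $r$ \emph{good} if $P[r]$ has a decomposition.

\begin{lemma}\label{lem:good}
The group $G\wr S_n$ has a sharply $t$-transitive subset if and only if $|G|$ is good.
\end{lemma}

\begin{proof}
The elements of $G\wr S_n$ are the maps $(g,x)\mapsto(c(x)g,\pi(x))$ with $\pi\in S_n$ and $c:[n]\to G$. Such a map sends $(g_i,x_i)$ to $(g_i',y_i)$ for all $i$ if and only if the word $(\pi,c)$ covers the pattern $x_i\mapsto(y_i,g_i'g_i^{-1})$.
\end{proof}

\begin{lemma}\label{lem:RS}
If $E$ has a decomposition and $p>n$ is a prime, then $E[p]$ has a decomposition.
\end{lemma}

\begin{proof}
Pair each word of the decomposition with each polynomial of degree less than $t$ over $\F_p$, evaluated at $1,\dots,n$.
\end{proof}

\subsection{Simple functions}

For $A\subseteq[n]$, the \emph{test} for $A$ is the function on $\tsets$ that equals $1$ at $X$ if $X\cap A\ne\emptyset$ and equals $0$ otherwise.

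\begin{definition}
A function $h:\tsets\to\N_0$ is \emph{simple} if its values are moderate and each of its binary digits is given by a Boolean formula of size $L^{O(1)}$ whose inputs are tests.
\end{definition}

The sets $A$ in the tests are arbitrary. The sum of many integers, the product of two integers and the comparison of two integers are computed by formulas of size polynomial in the length of the input (see \cite[Chapter~3]{Weg}). Hence simple functions are closed under sums of $L^{O(1)}$ terms, products of two factors, comparisons, and distinctions between $L^{O(1)}$ cases given by simple conditions. We only ever nest these operations to a bounded depth. Moderate constants are simple.

\begin{lemma}\label{lem:local}
Write $x_1<\dots<x_t$ for the elements of $X$. If $\varphi:[n]\to\N_0$ has moderate values, then $X\mapsto\varphi(x_i)$ is simple for each $i$.
\end{lemma}

\begin{proof}
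A random map $[n]\to[t^2]$ is injective on a given $X$ with probability greater than $1/2$. As $\binom nt\le2^L$, there are maps $\kappa_1,\dots,\kappa_L:[n]\to[t^2]$ such that, for every $X$, one of them is injective on $X$.

Let $\kappa$ be one of these maps. It is injective on $X$ precisely when $X$ meets $t$ of its fibres, which is a simple condition. If this holds and $x$ is the element of $X$ in a given fibre, then each digit of $x$ and of $\varphi(x)$ is the test for a subset of that fibre. Moreover, $x=x_i$ if and only if exactly $i-1$ other fibres contain a smaller element of $X$. This determines $\varphi(x_i)$, using the first $\kappa_j$ that is injective on $X$.
\end{proof}

\subsection{Rankings}

Families of words may contain repetitions.

\begin{definition}
Let $(w_\omega)_{\omega\in\Omega}$ be a finite family of $E$-words. A \emph{$\Lambda$-ranking} of this family consists of functions $h_\omega:\tsets\to\{0,\dots,\Lambda-1\}$ such that, for each $X$, the map
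\[
\omega\mapsto\big(w_\omega|_X,\;h_\omega(X)\big)
\]
is injective. The ranking is \emph{exact} if each pattern in $E$ is covered by exactly $\Lambda$ members of the family. It is \emph{simple} if all $h_\omega$ are simple, with the same implied constants.
\end{definition}

In an exact ranking, the members that cover a given pattern receive each of the ranks $0,\dots,\Lambda-1$ once.

\begin{example}\label{ex:lehmer}
The family of all permutations has an exact $(n-t)!$-ranking. Let $h_\pi(X)$ be the lexicographic position of $\pi$ among the permutations that agree with $\pi$ on $X$. Then
\[
h_\pi(X)=\sum_{x\notin X}a_x\,b_x!,
\]
where $b_x$ counts the $y>x$ outside $X$ and $a_x$ counts those among them with $\pi(y)<\pi(x)$. This ranking is simple if $n\le L^{O(1)}$.
\end{example}

\section{From rankings to index one}\label{sec:reduction}

We first show that a simple exact ranking gives a decomposition after adding colours. We then show how to make a ranking exact. Both results hold for every set $E$ of patterns.

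\subsection{Divided differences}

Let $Q>1$ be an integer with no prime factor at most $n$, and put $\Z_Q=\Z/Q\Z$. Interpolation at the points of $[n]$ is possible over this ring. For $\varphi:[n]\to\Z_Q$, the \emph{divided difference}
\[
\varphi[X]=\sum_{x\in X}\frac{\varphi(x)}{\prod_{y\in X\setminus\{x\}}(x-y)}
\]
is the coefficient of $z^{t-1}$ in the polynomial of degree less than $t$ that agrees with $\varphi$ on $X$. For matrix-valued functions it is taken entrywise.

For $m\ge1$, let $\cN_m$ be the set of strictly upper triangular matrices over $\Z_Q$ with rows and columns indexed by $0,\dots,m$. For $A\in\cN_m$, put
\[
\Phi(A)=\big((I-A)^{-1}\big)_{0m}.
\]
If $A$ is regarded as a weighted acyclic digraph, then $\Phi(A)$ is the sum, over all paths from $0$ to $m$, of the product of the weights on the path.

\begin{lemma}\label{lem:program}
Let $h$ be simple. There is $m_0\le L^{O(1)}$ such that, for each $m\ge m_0$, some function $A:[n]\to\cN_m$ satisfies
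\[
\Phi(A[X])\equiv h(X)\pmod Q\quad\text{for all $X\in\tsets$}.
\]
\end{lemma}

\begin{proof}
It suffices to write $h$ as the path sum of an acyclic digraph with $L^{O(1)}$ vertices whose weights have the form $X\mapsto\varphi[X]$. We can then add isolated vertices. Constants are allowed as weights, since the divided difference of $cx^{t-1}$ is $c$. Joining two digraphs in series multiplies their path sums, and joining them in parallel adds them.

For any $\varphi$, we have
\begin{equation}\label{eqn:hankel}
\det\Big((x^{i+j}\varphi)[X]\Big)_{0\le i,j<t}=(-1)^{\binom t2}\prod_{x\in X}\varphi(x).
\end{equation}
Indeed, the matrix equals $VDV^\top$, where $V$ is the Vandermonde matrix of $X$ and $D$ is diagonal with entries $\varphi(x)/\prod_{y\ne x}(x-y)$. Over any commutative ring, a $t\times t$ determinant is the path sum of an acyclic digraph with $t^{O(1)}$ vertices whose weights are matrix entries or $\pm1$ \cite{MahVin}. Taking $\varphi$ in \eqref{eqn:hankel} to be the indicator function of the complement of a set, we obtain a digraph of this size for the test for that set.

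The rules $\neg g=1-g$ and $g\wedge g'=gg'$ now turn a formula of size $s$ into a digraph with $st^{O(1)}$ vertices. Finally, we multiply the digits of $h$ by powers of $2$ and add them.
\end{proof}

The next lemma is the randomisation of Ishai and Kushilevitz \cite{IshKus}; see \cite{CFIK} for rings. Let $\cU$ consist of the matrices in $I+\cN_m$ that agree with $I$ in the last column. Let $\cV$ consist of those that agree with $I$ except possibly in the positions $(i,m)$ with $0<i<m$.

\begin{lemma}\label{lem:IK}
Let $A,A'\in\cN_m$. The number of pairs $(U,V)\in\cU\times\cV$ with $I-A'=U(I-A)V$ is $1$ if $\Phi(A)=\Phi(A')$ and is $0$ otherwise.
\end{lemma}

\begin{proof}
Splitting off the last row and column, write
\[
I-A=\begin{pmatrix}B&b\\0&1\end{pmatrix},\quad
I-A'=\begin{pmatrix}B'&b'\\0&1\end{pmatrix},\quad
U=\begin{pmatrix}U_0&0\\0&1\end{pmatrix},\quad
V=\begin{pmatrix}I&v\\0&1\end{pmatrix}.
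\]
The equation is equivalent to $U_0=B'B^{-1}$ and $v=B'^{-1}b'-B^{-1}b$. The only further condition is $v_0=0$. Since $\Phi(A)=-(B^{-1}b)_0$, this says that $\Phi(A)=\Phi(A')$.
\end{proof}

We can now reduce the index.

\begin{theorem}\label{thm:lift}
Let $Q>1$ have no prime factor at most $n$. If some family of $E$-words has a simple exact $Q$-ranking, then $E[Q^s]$ has a decomposition for some $s$ with $1\le s\le L^{O(1)}$.
\end{theorem}

\begin{proof}
Let $(w_\omega)$ be the family and $(h_\omega)$ its ranking. By Lemma~\ref{lem:program}, there are functions $A_\omega:[n]\to\cN_m$, with a common $m\le L^{O(1)}$, such that $\Phi(A_\omega[X])=h_\omega(X)$ in $\Z_Q$. We use $\cN_m$ as the set of colours, so that $s=\binom{m+1}2$.

For each $\omega$, each $(U,V)\in\cU\times\cV$ and each polynomial $f$ of degree at most $t-2$ with coefficients in $\cN_m$, take the word $(w_\omega,c)$, where
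\begin{equation}\label{eqn:colour}
c(x)=x^{t-1}(I-UV)+UA_\omega(x)V+f(x)\in\cN_m.
\end{equation}
Taking divided differences gives
\begin{equation}\label{eqn:syndrome}
I-c[X]=U\big(I-A_\omega[X]\big)V.
\end{equation}

Let $e\in E$ have domain $X$ and let $\gamma:X\to\cN_m$ be arbitrary. We count the choices of $(\omega,U,V,f)$ for which $(w_\omega,c)$ covers $(e,\gamma)$. By \eqref{eqn:syndrome} and Lemma~\ref{lem:IK}, we need $w_\omega|_X=e$ and $h_\omega(X)=\Phi(\gamma[X])$. As the ranking is exact, precisely one $\omega$ satisfies this. For this $\omega$, precisely one pair $(U,V)$ gives $c[X]=\gamma[X]$. The difference between $\gamma$ and the first two terms of \eqref{eqn:colour} then has divided difference zero. It therefore agrees on $X$ with precisely one polynomial $f$ of degree at most $t-2$.
\end{proof}

\subsection{Completing a ranking}

Unused ranks can be filled by further copies of the words, but the rank functions of these copies need not be simple. We repair this by exchanging ranks between copies of the same word.

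\begin{proposition}\label{pro:complete}
Let $(w_\omega)$ be a family of $E$-words with a simple $\Lambda$-ranking. Let $K$ and $Q$ be moderate positive integers with $K\Lambda\le Q$. Suppose that there are integers $k_\omega$ satisfying
\[
K\le k_\omega\le(1+n^{-t})K
\qquad\text{and}\qquad
\sum_{\omega:\;w_\omega\text{ covers }e}k_\omega=Q\quad\text{for all $e\in E$}.
\]
Then the family consisting of $k_\omega$ copies of each $w_\omega$ has a simple exact $Q$-ranking.
\end{proposition}

\begin{proof}
Denote the copies by $(\omega,j)$ with $0\le j<k_\omega$. For $j<K$, give $(\omega,j)$ the rank $j\Lambda+h_\omega(X)$ at $X$. On each pattern these ranks are distinct and less than $Q$. Distribute the remaining ranks arbitrarily among the copies with $j\ge K$ that cover the pattern. The result is an exact $Q$-ranking.

The function $\nu(X)=\sum_{i=1}^t(x_i-1)n^{i-1}$ is simple, injective and less than $n^t$. For each $\omega$, each $X$ and each $a$ with $0\le a<k_\omega-K$, exchange the ranks at $X$ of
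\[
(\omega,K+a)\quad\text{and}\quad(\omega,an^t+\nu(X)).
\]
Here $an^t+\nu(X)<(k_\omega-K)n^t\le K$, and for fixed $\omega$ and $X$ these pairs are disjoint. The two copies in a pair cover the same patterns, so we still have an exact ranking.

The rank function of $(\omega,K+a)$ is now $(an^t+\nu(X))\Lambda+h_\omega(X)$, which is simple. The rank function of a copy with $j<K$ has been changed on at most one set $X_0$. It remains simple, because the condition $X=X_0$ is a conjunction of $t$ tests.
\end{proof}

\section{Rankings of permutations}\label{sec:perms}

We now apply the results of Section~\ref{sec:reduction} to $E=P$. Let $\cT$ be the set of $t$-tuples of distinct elements of $[n]$, so that $|\cT|=N$, and put $\varepsilon=n^{-t}/2$. We need the following two known results. The first is a weak form of the theorem of Baker, Harman and Pintz.

\begin{theorem}[{\cite{BHP}}]\label{thm:primes}
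For all sufficiently large $x$, the interval $[x-x^{2/3},x]$ contains a prime.
\end{theorem}

\begin{theorem}[Kuperberg, Lovett and Peled {\cite[Theorem~1.6]{KLP}}]\label{thm:KLP}
There is an absolute constant $c$ and, for all $t\le n$, a non-empty set $Z\subseteq S_n$ with $|Z|\le(cn)^{ct}$ such that, for all $x,y\in\cT$, exactly $|Z|/N$ elements of $Z$ map $x$ to $y$.
\end{theorem}

\subsection{A ranking with few unused ranks}

We use products of permutations, each built from two Feistel rounds between two mixing maps, as in \cite{NaoRei}. Almost every product has a factor that can be recovered from the other factors and the pattern, and this factor can be omitted from the rank. This is a counting version of a strong uniform time \cite{AldDia}.

\begin{proposition}\label{pro:near}
There is a non-empty family $(\pi_\omega)_{\omega\in\Omega}$ of permutations, with $|\Omega|$ moderate, that has a simple $\Lambda$-ranking for some $\Lambda\le(1+\varepsilon)|\Omega|/N$.
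\end{proposition}

\begin{proof}
If $n$ is bounded or $t>n^{1/7}$, then $n\le L^{O(1)}$ and we use Example~\ref{ex:lehmer}. So assume that $n$ is large and $t\le n^{1/7}$.

By Theorem~\ref{thm:primes}, there is a prime $q$ with $\sqrt n-n^{1/3}\le q\le\sqrt n$. Identify $\F_q^2$ with a subset of $[n]$. Call a tuple in $\cT$ \emph{spread} if its entries lie in $\F_q^2$, have distinct first coordinates and have distinct second coordinates. The proportion of tuples that are not spread is $O(tn^{-1/6}+t^2n^{-1/2})$, which is less than $1/2$. Choosing permutations at random, we find $\gamma_1,\dots,\gamma_L\in S_n$ such that, for every $x\in\cT$, some $\gamma_jx$ is spread. Let $j(x)$ be the least such $j$.

\emph{The factors.} For polynomials $f,g$ of degree less than $t$ over $\F_q$, define
\[
\alpha_f(u,v)=(u,v+f(u)),\qquad\beta_g(u,v)=(u+g(v),v),
\]
and let these permutations fix all points outside $\F_q^2$. Let $S_0$ be the set of all $s=(i,j,f,g)$ with $i,j\in[L]$, and put $\pi_s=\gamma_j^{-1}\beta_g\alpha_f\gamma_i$. Let $S$ be the disjoint union of $S_0$ and $\cT$, and let $\pi_s$ be the identity for $s\in\cT$. We call $s\in S$ \emph{lucky} for $x\in\cT$ if $s=(i,j,f,g)\in S_0$ with $i=j(x)$ and $j=j(\pi_sx)$.

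For each $x\in\cT$, we define a map $\psi_x:S\to[L]^2\times(\F_q^2)^t$. For $y\in\cT$, put
\[
\psi_x(y)=\big(j(x),\,j(y),\,\gamma_{j(y)}y\big).
\]
For $s=(i,j,f,g)\in S_0$, put $\psi_x(s)=\big(i,j,(u_k,v_k)_{k\in[t]}\big)$, where $v$ and $u$ are as follows.
\begin{itemize}
\item If $i=j(x)$, write $\gamma_ix_k=(a_k,b_k)$ and put $v_k=b_k+f(a_k)$. Otherwise, $v$ is the list of coefficients of $f$.
\item If $i=j(x)$ and $v_1,\dots,v_t$ are distinct, put $u_k=a_k+g(v_k)$. Otherwise, $u$ is the list of coefficients of $g$.
\end{itemize}
The map $\psi_x$ is injective on $\cT$, and by interpolation it is injective on $S_0$. For $s\in S_0$ and $y\in\cT$, we have
\[
\psi_x(s)=\psi_x(y)\iff\text{$s$ is lucky for $x$ and $\pi_sx=y$}.
\]
Indeed, either side implies that $i=j(x)$, that $j=j(y)$ and that the $v_k$ are distinct, since $\gamma_{j(y)}y$ is spread. In that case $(u_k,v_k)_k=\beta_g\alpha_f\gamma_ix=\gamma_j\pi_sx$, and the equivalence follows. We conclude that
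\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item an element $s$ that is lucky for $x$ is determined by $x$ and $\pi_sx$,
\item an element $s$ that is not lucky for $x$ is determined by $x$ and $\psi_x(s)$.
\end{enumerate}

\emph{The family and its ranking.} Put $M=3L^2(2L+1)$ and $\Omega=S^M$. For $\omega=(s_1,\dots,s_M)$, put $\pi_\omega=\pi_{s_M}\cdots\pi_{s_1}$. Given $X$, let $x^0$ be the increasing tuple of its elements, and define
\[
x^l=\pi_{s_l}x^{l-1},\qquad\rho_l=\psi_{x^{l-1}}(s_l).
\]
If $l$ is the least index such that $s_l$ is lucky for $x^{l-1}$, then the \emph{record} of $\omega$ at $X$ is
\[
(l;\ \rho_1,\dots,\rho_{l-1};\ s_{l+1},\dots,s_M).
\]
If there is no such index, then the record is $(\infty;\rho_1,\dots,\rho_M)$.

The record and the pattern $\pi_\omega|_X$ determine $\omega$. Starting from $x^0$, we recover $s_1,x^1,\dots,s_{l-1},x^{l-1}$ in turn by (b), and this gives all of $\omega$ if $l=\infty$. Otherwise, the pattern gives $x^M$, the elements $s_{l+1},\dots,s_M$ give $x^l$, and (a) gives $s_l$.

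Number the possible records first by $l$ and then in mixed radix notation. This gives a ranking. With $a=L^2q^{2t}=|S_0|$ and $b=a+N=|S|$, the number of ranks is
\[
\Lambda=\sum_{l=1}^Ma^{l-1}b^{M-l}+a^M=\frac{b^M-a^M}N+a^M\le\frac{|\Omega|}N\big(1+N(a/b)^M\big).
\]
Since $N\ge n^t/2$, we have $a\le2L^2N$ and so $a/b\le1-1/(3L^2)$. Thus
\[
N(a/b)^M\le n^te^{-2L-1}\le\varepsilon.
\]

It remains to check that the ranking is simple. Fix $\omega$. The $k$-th entry of $x^l$ is a function of the $k$-th smallest element of $X$ alone. So are its images under the maps $\gamma_j$, $\alpha_f\gamma_i$ and $\beta_g\alpha_f\gamma_i$, where $s_{l+1}=(i,j,f,g)$. By Lemma~\ref{lem:local}, these points and their coordinates are simple functions of $X$, with implied constants that do not depend on $l$. From them, comparisons and case distinctions give all $j(x^l)$, all $\rho_l$ and the least lucky index. The rank is then obtained by multiplying with constants, adding, and selecting one of $M+1$ cases.
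\end{proof}

\subsection{Adjusting the index}

Theorem~\ref{thm:lift} requires an index without small prime factors. We arrange this by adding a signed design of index one. Such a design exists by \cite{BDM}, but we also need a bound on its coefficients.

\begin{lemma}\label{lem:signed}
There is a function $\delta:S_n\to\Z$, with $\sum_\pi|\delta(\pi)|$ moderate, such that $\sum_{\pi:\,\pi x=y}\delta(\pi)=1$ for all $x,y\in\cT$.
\end{lemma}

\begin{proof}
Let $\Gamma_j\in\Z S_n$ be the sum of the permutations with $n-j$ cycles. By a result of Jucys \cite{Juc}, the element $\sum_j\Gamma_jz^{n-j}$ acts on the irreducible module indexed by a partition $\lambda$ as the scalar
\[
\prod_{(a,b)\in\lambda}(z+b-a),
\]
where $(a,b)$ is the box in row $a$ and column $b$. Every constituent of the permutation module on $\cT$ has $\lambda_1\ge n-t$. Its scalar is therefore divisible by $D(z)=\prod_{i=0}^{n-t-1}(z+i)$.

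Let $F(z)$ be the quotient when $\sum_j\Gamma_jz^{n-j}$ is divided with remainder by $D(z)$, and put $\delta=F(1)\in\Z S_n$. On a non-trivial constituent, the box $(2,1)$ contributes a factor $z-1$, so $\delta$ acts as $0$. On the trivial constituent, $\delta$ acts as $\prod_{i=n-t}^{n-1}(1+i)=N$. Hence $\delta$ acts on the permutation module as the all-ones matrix, as required. Explicitly,
\[
\delta=\sum_{i+j\le t}(-1)^ic_i\Gamma_j,
\]
where $c_i$ is the complete symmetric polynomial of degree $i$ in $0,1,\dots,n-t-1$. We have $c_i\le n^{2i}$, and $\Gamma_j$ has at most $n^{2j}$ terms. Thus $\sum_\pi|\delta(\pi)|\le(t+1)^2n^{2t}$.
\end{proof}

\begin{theorem}\label{thm:powers}
For each moderate prime $p>n$, the integer $p^s$ is good for some $s$ with $1\le s\le L^{O(1)}$.
\end{theorem}

\begin{proof}
Take $\Omega$ and $\Lambda$ from Proposition~\ref{pro:near} and $Z$ from Theorem~\ref{thm:KLP}, and let $D$ be the support of $\delta$. Fix $\zeta_0\in Z$ and $\omega_0\in\Omega$. Consider the family of permutations
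\[
\sigma(\zeta_0\pi_{\omega_0})^{-1}\zeta\pi_\omega,\qquad(\sigma,\zeta,\omega)\in D\times Z\times\Omega.
\]
By the choice of $Z$, it covers every pattern in $P$ exactly $\lambda=|D||Z||\Omega|/N$ times. Its member $(\sigma,\zeta_0,\omega_0)$ is $\sigma$. Giving each pair $(\sigma,\zeta)$ its own interval of $\Lambda$ ranks, we obtain a simple $\Lambda'$-ranking, where $\Lambda'=|D||Z|\Lambda$ satisfies $\lambda\le\Lambda'\le(1+\varepsilon)\lambda$.

Put $\Delta=\lambda\max|\delta|$, and let $Q$ be the least power of $p$ with $Q\ge8n^t(\Delta+1)\Lambda'$. Then $Q$ is moderate. Write $Q=a\lambda+b$ with $0\le b<\lambda$. Give the member $(\sigma,\zeta_0,\omega_0)$ the multiplicity $a+b\delta(\sigma)$, and give all other members the multiplicity $a$. By Lemma~\ref{lem:signed}, the multiplicities on each pattern add up to $Q$.

Let $K=\lfloor Q/\Lambda'\rfloor-\Delta$, so that $K\Lambda'\le Q$. Since $\varepsilon Q/\Lambda'\ge4(\Delta+1)$, every multiplicity $k$ satisfies
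\[
0\le k-K\le\frac Q\lambda-\frac Q{\Lambda'}+2\Delta+1\le\frac{\varepsilon Q}{\Lambda'}+2\Delta+1\le\frac{2\varepsilon Q}{\Lambda'}-\Delta-1\le n^{-t}K.
\]
The result now follows from Proposition~\ref{pro:complete} and Theorem~\ref{thm:lift}.
\end{proof}

\section{All large orders}\label{sec:orders}

In this section, we assemble an arbitrary large order from good powers of $t+1$ different primes.

\subsection{Tilings by boxes}

Let $E$ be a set of patterns over $\Sigma$. A \emph{copy} of $E$ is its image under a family of injections $\Sigma\to\Sigma'$, one for each position $x\in[n]$. A \emph{box of side $r$} is a copy of the set of all patterns over $[r]$. We call $E$ \emph{tileable} if it is a disjoint union of boxes whose sides are good. Copies and disjoint unions of tileable sets are tileable.

\begin{lemma}\label{lem:tile}
Let $r$ be a positive integer.
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
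\item If the set of all patterns over $[r]$ is tileable, then $r$ is good.
\item If $E$ has a decomposition and $r$ is good, then $E[r]$ is tileable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a decomposition of $P[r']$ for each box of side $r'$ and transfer its colours to that box. The union decomposes $P[r]$. For (b), each word $w$ of the decomposition gives the box with letters $\{w(x)\}\times[r]$ in position $x$.
\end{proof}

Consider an alphabet that is the disjoint union of classes $B_0,\dots,B_k$ of sizes $b_0,\dots,b_k$. For non-negative integers $d_1,\dots,d_k$, let
\[
E(b;d)=E(b_0,\dots,b_k;\,d_1,\dots,d_k)
\]
be the set of patterns that, for each $i\ge1$, have a letter from $B_i$ in at most $d_i$ positions. There is no restriction on $B_0$, and classes with $d_i=0$ may be discarded. Put $\mu=(n+1)^t$.

\begin{proposition}\label{pro:seed}
Let $p\ge\mu^2$ be a moderate prime. There is a moderate power $R>1$ of $p$ such that $E(pR,R,\dots,R;\,d_1,\dots,d_k)$ is tileable whenever $d_1+\dots+d_k\le t$.
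\end{proposition}

\begin{proof}
Let $E=E(p,1,\dots,1;d)$ with $B_0=\F_p$. A \emph{mask} is a partial map $J$ from $[n]$ to $B_1\cup\dots\cup B_k$ that uses the letter in $B_i$ at most $d_i$ times. Its domain has size $|J|\le t$. There are at most $\mu$ masks, and we number them by integers $\iota(J)\in\{0,\dots,\mu-1\}$.

Take one word for each triple $(J,f,u)$, where $J$ is a mask, $f\in\F_p[z]$ has degree less than $t$, and $0\le u<p^{t-|J|}$. This word agrees with $J$ on the domain of $J$ and with $f$ elsewhere, so it is an $E$-word.

Suppose that $X$ meets the domain of $J$ in $i$ points. Let $v<p^i$ be the integer whose digits in base $p$ are the coefficients of $z^{t-i},\dots,z^{t-1}$ in $f$. Define the rank of $(J,f,u)$ at $X$ to be
\[
\begin{cases}
v+p^iu&\text{if $i=|J|$},\\
p^t+\iota(J)p^{t-1}+v+p^iu&\text{if $i<|J|$}.
\end{cases}
\]
Note that $v+p^iu<p^{t+i-|J|}$. Hence the rank tells us which case holds. The mask can be read from the pattern in the first case and from the rank in the second. The rank then gives $u$ and $v$, and the $t-i$ values of $f$ in the pattern give the remaining coefficients of $f$. So this is a $\Lambda$-ranking with $\Lambda=p^t+\mu p^{t-1}$. It is simple, since each rank function depends on $X$ only through $i$.

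We define multiplicities $k_I$ for the masks $I$ by downward induction on $|I|$. Choose $X\in\tsets$ containing the domain of $I$ and put
\begin{equation}\label{eqn:weights}
k_I=p^t-\sum_{J\ne I,\ J|_X=I}p^{|I|-|J|}k_J.
\end{equation}
By induction, $k_I$ depends only on how often $I$ uses each letter, and in particular not on $X$. Also by induction, $k_I$ is an integer multiple of $p^{|I|}$ and satisfies $K\le k_I\le p^t$, where $K=p^t-\mu p^{t-1}$.

Give $(J,f,u)$ the multiplicity $k_J$. Let $e\in E$ have domain $X$, and let $I$ be the mask formed by its letters outside $B_0$. For each $J$ with $J|_X=I$, exactly $p^{|I|}p^{t-|J|}$ triples with mask $J$ cover $e$. By \eqref{eqn:weights}, the multiplicities on $e$ add up to $Q=p^{2t}$. We have $K\Lambda\le Q$, and $p^t\le(1+n^{-t})K$ because $\mu/p\le1/(n^t+1)$.

By Proposition~\ref{pro:complete} and Theorem~\ref{thm:lift}, the set $E[p^s]$ has a decomposition for some $s\le L^{O(1)}$. By Lemma~\ref{lem:RS}, we may use the same $s$ for all $d$. Let $R$ be the product of $p^s$ and the good power of $p$ from Theorem~\ref{thm:powers}. Then $E[R]$ is tileable by Lemma~\ref{lem:tile}(b).
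\end{proof}

\subsection{A splitting rule}

The following lemma enlarges some of the classes and keeps the others. It is modelled on Wilson's construction of orthogonal Latin squares \cite{Wil74}, with multiple roots accounting for the higher strength.

\begin{lemma}[Splitting rule]\label{lem:split}
Let $p\ge n+k$ be a prime and let $0\in S\subseteq\{0,\dots,k\}$. Put $b_i'=pb_i$ for $i\in S$ and $b_i'=b_i$ otherwise. Then $E(b';d)$ is a disjoint union of copies of sets $E(b;d')$, where $d_i'\le d_i$ for all $i$ and $\sum_{i\notin S}d_i'\le t$.
\end{lemma}

\begin{proof}
For $i\in S$, take the enlarged class to be $B_i\times\F_p$. For $i\notin S$, choose distinct elements $\beta_i\in\F_p\setminus[n]$.

Let $e\in E(b';d)$ have $\nu_i$ letters from $B_i$ for each $i\notin S$. At each of its other $t-\sum_{i\notin S}\nu_i$ positions $x$, the letter has a second component $c_x\in\F_p$. There is exactly one monic polynomial $w$ of degree $t$ such that
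\[
\prod_{i\notin S}(z-\beta_i)^{\nu_i}\ \text{ divides }\ w
\qquad\text{and}\qquad w(x)=c_x\ \text{ for all these $x$}.
\]
Indeed, the cofactor is monic of degree $t-\sum_{i\notin S}\nu_i$ and has that many prescribed values.

Partition $E(b';d)$ according to $w$. A pattern belongs to $w$ if and only if its second components are the values of $w$ and each $\nu_i$ is at most the multiplicity $m_i$ of $\beta_i$ as a root of $w$. These patterns form a copy of $E(b;d')$, where $d_i'=\min(d_i,m_i)$ for $i\notin S$ and $d_i'=d_i$ otherwise. Finally, $\sum_{i\notin S}m_i\le t$.
\end{proof}

The sets that remain after splitting involve at most $t$ restricted classes. We exploit this by using $t+1$ primes, in the way that Katona and Sz\'asz \cite{KatSza} tile large boxes by bricks.

\begin{proposition}\label{pro:mixed}
There are moderate positive integers $m,a_0,\dots,a_t$ with the following properties.
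\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item Every integer $b\ge tm$ is a sum of terms from $\{a_0,\dots,a_t\}$.
\item If $b_1,\dots,b_k\in\{a_0,\dots,a_t\}$ and $d_1+\dots+d_k\le t$, then $E(m,b_1,\dots,b_k;d)$ is tileable.
\end{enumerate}
\end{proposition}

\begin{proof}
By Bertrand's postulate, there are distinct primes $p_0,\dots,p_t$ between $\mu^2$ and $2^{t+1}\mu^2$. Let $R_j$ be the power of $p_j$ given by Proposition~\ref{pro:seed}, and put
\[
a_j=\prod_{l\ne j}R_l,\qquad m=\prod_{l=0}^tp_lR_l.
\]

For (a), choose $0\le x_j<R_j$ with $x_ja_j\equiv b\pmod{R_j}$ for $j=1,\dots,t$. Then $b-\sum_{j\ge1}x_ja_j$ is non-negative and divisible by $R_1\cdots R_t=a_0$.

For (b), discard the classes with $d_i=0$, so that $k\le t$. Some $a_j$ does not occur among $b_1,\dots,b_k$. Then $R_j$ divides every $b_i$, and $b_i/R_j$ divides $m/(p_jR_j)$. We can therefore pass from $(p_jR_j,R_j,\dots,R_j)$ to $(m,b_1,\dots,b_k)$ in steps, each of which multiplies the first entry and some of the others by one of the primes $p_l$.

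By Proposition~\ref{pro:seed}, the initial list of sizes gives a tileable set for every $d$ with $\sum d_i\le t$. Since $p_l\ge n+t$, the splitting rule shows that each step preserves this property.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\ge c\,m(mn)^3$, where $c$ is a sufficiently large absolute constant, and put $x=r/m$. By Theorem~\ref{thm:primes}, there is a prime $p$ with $x-t-x^{2/3}\le p\le x-t$. Since $x\ge c(mn)^3$, the integer $b=r-pm$ satisfies
\[
tm\le b\le m(t+x^{2/3})\le p-n.
\]
By Proposition~\ref{pro:mixed}(a), we can write $b=b_1+\dots+b_k$ with $b_i\in\{a_0,\dots,a_t\}$. Here $k\le b\le p-n$.

The set of all patterns over $[r]$ is $E(pm,b_1,\dots,b_k;\,t,\dots,t)$. By the splitting rule with $S=\{0\}$, it is a disjoint union of copies of sets $E(m,b_1,\dots,b_k;d')$ with $\sum d_i'\le t$. These are tileable by Proposition~\ref{pro:mixed}(b), so $r$ is good by Lemma~\ref{lem:tile}(a). Since $c\,m(mn)^3\le2^{L^{O(1)}}$, the theorem follows from Lemma~\ref{lem:good}.
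\end{proof}

\section{Application to designs and codes}\label{sec:codes}

In this section, $W=G\wr S_n$ and $r=|G|$. The \emph{distance} between two elements of $W$ is the number of $x\in[n]$ such that they differ on $G\times\{x\}$. A \emph{$d$-code} is a subset in which distinct elements have distance at least $d$.

\begin{corollary}
Suppose that $2\le t\le n$ and $r\ge2^{(t\log_2n)^C}$.
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item The group $W$ is a disjoint union of sharply $t$-transitive sets.
\item There is a $t$-design of index $\lambda$ in $W$ for every $\lambda$ with $1\le\lambda\le r^{n-t}(n-t)!$.
\item The smallest size of a $t$-design and the largest size of an $(n-t+1)$-code in $W$ are both equal to $r^t(n)_t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y$ be sharply $t$-transitive, and let $H\cong G\wr S_{n-t}$ be the stabiliser of one of the tuples. The set $Y$ meets each left coset of $H$ exactly once. Hence the sets $Yh$ with $h\in H$ partition $W$, and each of them is sharply $t$-transitive. This proves (a), and taking unions proves (b).

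An $(n-t+1)$-code meets each left coset of $H$ at most once, and a $t$-design meets each at least once. Since $Y$ is both, we obtain (c).
\end{proof}

For $G=C_r$, the distance distribution of these optimal codes is given by the formula in \cite[Section~6]{KlaSch}.

\begin{remark}
Some lower bound on $r$ is necessary. For $r=1$, this is shown by $t=2$ and $n=6$. For $r\ge2$, a sharply $(n-2)$-transitive set is a $3$-code of size $|W|/(2r^2)$. The balls of radius one around its elements are disjoint, so $1+n(r-1)\le2r^2$. Thus a threshold that works for all $t$ must grow at least linearly in $n$.
\end{remark}

\begin{remark}
By \cite[Section~8]{KlaSch}, the non-existence of a sharply $2$-transitive subset of $C_{n-1}\wr S_n$ would exclude a projective plane of order $n-1$ or $n$. Theorem~\ref{thm:main} shows that $C_r\wr S_n$ has such a subset for every $n$ once $r$ is large, including orders such as $n=6$ for which no plane exists. A non-existence proof along these lines therefore has to use that $r$ is small. Congruence conditions on $r$ cannot suffice.
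\end{remark}

\section*{Open Problems}

Our results leave the following questions.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item For fixed $t$, can the threshold in Theorem~\ref{thm:main} be taken to be polynomial in $n$? Our method does not give this, and it says nothing about $r=n-1$.
\item For fixed $r\ge2$ and $t\ge4$, does $C_r\wr S_n$ have a sharply $t$-transitive subset for infinitely many $n$?
\item Which indices occur, for large $|G|$, for the other parabolic transitivity types of \cite{KlaSch}?
\end{enumerate}

\end{document}
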